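\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{\large The Kudla-Millson form: Howe operators as contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branchereau proved in \cite{br} that, in every signature, the Kudla-Millson form is an explicit multiple of a pullback of the Mathai-Quillen Thom form. His proof expands both forms in Hermite polynomials. We give a short proof that expands neither. By the chain rule, each first order factor of the Howe operator acts on the Mathai-Quillen exponential as a contraction, and the product of these contractions is the Berezin integral.
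\end{abstract}

\section{Introduction}

Fix a rational quadratic space $(V,Q)$ of signature $(p,q)$. Write $G(\R)^+$ for the identity component of its real orthogonal group and $\D^+$ for the symmetric space, whose points are the negative $q$-planes in $V(\R)$. Kudla and Millson \cite{km} attach to each $v$ in $V(\R)$ a closed $q$-form $\varphi_{KM}(v)$ on $\D^+$. It is obtained from a Gaussian by applying the Howe operator, a product $D_{p+1}\cdots D_{p+q}$ of first order differential operators in the variable $v$.

Let $\Gamma\subset G(\R)^+$ be a torsion free group preserving a lattice, and $\Gamma_v$ the subgroup fixing $v$. For $Q(v,v)>0$ the planes orthogonal to $v$ define a cycle in $\Gamma_v\backslash\D^+$, and a multiple of $\varphi_{KM}(v)$ is Poincar\'e dual to it. For this reason the theta series built from $\varphi_{KM}$ has intersection numbers of special cycles as its Fourier coefficients \cite{kmihes}.

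\paragraph{The result.} Let $E$ be the tautological bundle over $\D^+$, oriented as in Subsection \ref{bundle}, and let $s_v$ be the section obtained by projecting $v$ onto each negative plane. Let $U_{MQ}$ in $\Omega^q(E)$ be the Thom form of Mathai and Quillen \cite{mq}. We give a new proof of the main theorem of \cite{br}.

\begin{thm*}[Theorem \ref{main}]
For all $v$ in $V(\R)$, the forms $\varphi_{KM}(v)$ and $2^{-\frac q2}e^{-\pi Q(v,v)}s_v^\ast U_{MQ}$ are equal on $\D^+$, and hence on $\Gamma_v\backslash\D^+$.
\end{thm*}

Up to a constant, the second form is the Berezin integral of an exponential $\Phi$ whose term of degree zero is the Gaussian. That integral is computed by applying $q$ contractions $\iota_\mu$. Our observation is that
\begin{align}\label{idea}
\iota_\mu\Phi=2\sqrt{\pi}\,D_\mu\Phi,
\end{align}
as one sees by differentiating the exponent once. Using \eqref{idea} $q$ times gives the theorem.

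\paragraph{Earlier work.} Garcia \cite[Section 3]{garcia} proved a version with superconnections in the hermitian case, by restriction to subdomains and induction on the dimension. The general theorem is due to Branchereau; see \cite{msy} for an application. In \cite[Section 4]{br} he establishes a generating series for Hermite polynomials, expands the Berezin integral over multi-indices, and matches the result with the expansion of the Howe operator given by Rodrigues' formula. Identity \eqref{idea} replaces these three steps.

We keep from \cite{br} the reduction to a base point. The formulas of Lemma \ref{geom} also appear there in an equivalent form. We rederive them from the classical description of a connection by a projection, which Lakos \cite{lakos} used to study the Mathai-Quillen form. Applying a contraction and a differential operator to the exponent is the usual way to show that $U_{MQ}$ is closed \cite[Section 1.6]{bgv}. There one differentiates along the manifold, whereas we differentiate in $v$. The proof below takes only definitions from these sources.

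\section{The Kudla-Millson form}

\subsection{The symmetric space}

Throughout, $1\le\alpha\le p$ and $p+1\le\mu,\nu\le p+q$. Choose an orthogonal basis of $V(\R)$ with $Q(e_\alpha,e_\alpha)=1$ and $Q(e_\mu,e_\mu)=-1$, and write $v=\sum_i x_ie_i$. The $e_\mu$ span the base point $z_0$ of $\D^+=G(\R)^+/K$, where $K$ is the stabilizer of $z_0$.

Let $X_{\alpha\mu}$ be the endomorphism that exchanges $e_\alpha$ and $e_\mu$ and kills the other basis vectors. These endomorphisms form a basis of a space $\p$, and $\omega_{\alpha\mu}$ denotes the dual basis of $\p^\ast$. We identify $\p$ with $T_{z_0}\D^+$ by sending $X$ to the velocity of $e^{tX}z_0$ at $t=0$.

\subsection{The Howe operator}

On smooth functions from $V(\R)$ to $\bigwedge\p^\ast$ consider the operators
\begin{align}\label{howe}
D_\mu\coloneqq\frac12\sum_\alpha\omega_{\alpha\mu}\left(x_\alpha-\frac1{2\pi}\frac{\partial}{\partial x_\alpha}\right),
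\end{align}
where $\omega_{\alpha\mu}$ acts by multiplication on the left. Let $\varphi_0(v)\coloneqq\exp(-\pi\sum_ix_i^2)$ be the Gaussian. The {\em Kudla-Millson form} is determined by the two conditions
\begin{align}\label{kmdef}
\varphi_{KM}\big|_{z_0}=D_{p+1}\cdots D_{p+q}\,\varphi_0,
\qquad
g^\ast\varphi_{KM}(v)=\varphi_{KM}(g^{-1}v)\quad\text{for } g\in G(\R)^+.
\end{align}
That such a form exists is shown in \cite{km}, and will also follow from our proof.

\section{The Mathai-Quillen formalism}

\subsection{The tautological bundle}\label{bundle}

Let $E\subset\D^+\times V(\R)$ be the bundle with fiber $z$ over $z$, with the Euclidean metric $\langle\cdot,\cdot\rangle\coloneqq-Q$. We give it the $G(\R)^+$-invariant orientation for which $(-e_{p+1},\dots,-e_{p+q})$ is a positive basis of $z_0$; see Remark \ref{sign}. Let $P_z$ be the orthogonal projection of $V(\R)$ onto $z$, and regard $P$ as a matrix valued function on $\D^+$. On $E$-valued forms we have the metric connection
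\begin{align}
\nabla\coloneqq P\circ d.
\end{align}
It is $G(\R)^+$-invariant, because $P_{gz}=gP_zg^{-1}$.

These are the bundle and connection of \cite{br}. Indeed, $[g,w]\mapsto(gz_0,gw)$ identifies $G(\R)^+\times_Kz_0$ with $E$. For a section $s(gz_0)=gf(g)$ we have $g^{-1}\nabla s=df+P_{z_0}(g^{-1}dg)f$, which is the connection given by the $\mathfrak{so}(z_0)$-block of the Maurer-Cartan form.

\subsection{The Mathai-Quillen form}

We use the conventions of \cite[Section 1.6]{bgv}, with the scaling of \cite{br}. Forms with values in $\bigwedge E$ make up a bigraded algebra, in which $1$-forms and sections of $E$ all anticommute. For a section $s$, the {\em contraction} $i(s)$ is the odd derivation that kills scalar forms and sends a section $s'$ to $\langle s,s'\rangle$. The {\em curvature} $R$ is the $\bigwedge^2E$-valued $2$-form such that
\begin{align}\label{curv}
i(s)R=\nabla^2s\qquad\text{for all sections } s.
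\end{align}
If $u_1,\dots,u_q$ is a positive orthonormal frame, the {\em Berezin integral} $\int^B$ sends $\omega\,u_1\cdots u_q$ to the scalar form $\omega$, and kills the terms of lower degree in $\bigwedge E$.

To a section $s$ of an oriented Euclidean bundle of rank $q$ with metric connection one attaches the $q$-form
\begin{align}\label{mqdef}
U(s)\coloneqq(-1)^{\frac{q(q+1)}2}(2\pi)^{-\frac q2}\int^B\exp\left(-2\pi\lVert s\rVert^2-2\sqrt\pi\,\nabla s+R\right).
\end{align}
The {\em Mathai-Quillen form} is $U_{MQ}\coloneqq U(\mathbf s)$, where $\mathbf s$ is the tautological section of the pullback of $(E,\nabla)$ to the total space of $E$. Pulling back along a section $s$ of $E$ returns $(E,\nabla)$ and turns $\mathbf s$ into $s$. Hence $s^\ast U_{MQ}=U(s)$.

\begin{rmk}\label{sign}
Reversing the orientation of $E$ changes the sign of $U_{MQ}$ and does not affect \eqref{kmdef}, so the theorem can hold for only one orientation. Ours gives
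$\int^B\prod_\mu(\omega_\mu e_\mu)=(-1)^{q(q+1)/2}\prod_\mu\omega_\mu$
for $1$-forms $\omega_\mu$, which is the sign used in \cite[Subsection 4.2]{br}. If $z_0$ is oriented by $(e_{p+1},\dots,e_{p+q})$ instead, the identity acquires a factor $(-1)^q$.
\end{rmk}

\section{Comparison of the two forms}

\subsection{The section $s_v$}

Put $s_v(z)\coloneqq P_zv$. At $z_0$, a $\bigwedge E$-valued form takes its value in the finite dimensional exterior algebra
\begin{align}
\A\coloneqq{\textstyle\bigwedge}(\p^\ast\oplus z_0)=\bigoplus_{j,k}\A^{j,k},
\qquad
\A^{j,k}\coloneqq{\textstyle\bigwedge^j}\p^\ast\otimes{\textstyle\bigwedge^k}z_0.
\end{align}
Let $\iota_\mu\coloneqq i(-e_\mu)$ be the contractions of $\A$ with the vectors of our positive basis, and let $\eta_\alpha\coloneqq\sum_\nu\omega_{\alpha\nu}e_\nu$. Since $\iota_\mu$ is odd, we have $\iota_\mu\eta_\alpha=\omega_{\alpha\mu}$.

\begin{lem}\label{geom}
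At $z_0$ we have $\nabla s_v=-\sum_\alpha x_\alpha\eta_\alpha$ and $\iota_\mu R=-\sum_\alpha\omega_{\alpha\mu}\eta_\alpha$.
\end{lem}

\begin{proof}
For $X$ in $\p$, differentiating $e^{tX}P_{z_0}e^{-tX}$ gives $dP(X)=XP_{z_0}-P_{z_0}X$. So at $z_0$
\begin{align}
dP\,e_\alpha=-\eta_\alpha,\qquad dP\,e_\mu=\sum_\alpha\omega_{\alpha\mu}e_\alpha.
\end{align}
The first formula follows, as $\nabla s_v=P\,dP\,v$ on $\D^+$. Differentiating again gives $\nabla^2s_v=P\,dP\wedge dP\,v$. Take $v=-e_\mu$, so that $s_v(z_0)=-e_\mu$. Then \eqref{curv} gives
\[
\iota_\mu R=-P\,dP\wedge\sum_\alpha\omega_{\alpha\mu}e_\alpha=\sum_\alpha\omega_{\alpha\mu}\wedge P\,dP\,e_\alpha=-\sum_\alpha\omega_{\alpha\mu}\eta_\alpha.\qedhere
\]
\end{proof}

\subsection{Howe operators and contractions}

At $z_0$ we have $Q(v,v)+2\lVert s_v\rVert^2=\sum_ix_i^2$. Thus \eqref{mqdef} and Lemma \ref{geom} give
\begin{align}\label{rhs}
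2^{-\frac q2}e^{-\pi Q(v,v)}s_v^\ast U_{MQ}\big|_{z_0}=(-1)^{\frac{q(q+1)}2}(2\sqrt\pi)^{-q}\int^B\Phi(v),
\end{align}
where $\Phi\colon V(\R)\to\A$ is the function
\begin{align}
\Phi\coloneqq e^S,\qquad S\coloneqq-\pi\sum_ix_i^2+2\sqrt\pi\sum_\alpha x_\alpha\eta_\alpha+R.
\end{align}
It takes values in $\bigoplus_j\A^{j,j}$, and its component in $\A^{0,0}$ is $\varphi_0$. We let $D_\mu$ act on $\A$-valued functions by the same formula \eqref{howe}.

\begin{prop}\label{key}
For every $\mu$ we have $\iota_\mu\Phi=2\sqrt\pi\,D_\mu\Phi$.
\end{prop}

\begin{proof}
The exponent $S$ is even, hence central, so $\delta\Phi=(\delta S)\Phi$ both for $\delta=\iota_\mu$ and for $\delta=\partial/\partial x_\alpha$. Using Lemma \ref{geom} in the first line, and that $R$ is independent of $v$ in the second, we get
\begin{align*}
\iota_\mu\Phi&=\sum_\alpha\omega_{\alpha\mu}\left(2\sqrt\pi\,x_\alpha-\eta_\alpha\right)\Phi,\\
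D_\mu\Phi&=\frac12\sum_\alpha\omega_{\alpha\mu}\left(2x_\alpha-\frac{\eta_\alpha}{\sqrt\pi}\right)\Phi.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{main}
For all $v$ in $V(\R)$, the identity
\begin{align}
\varphi_{KM}(v)=2^{-\frac q2}e^{-\pi Q(v,v)}s_v^\ast U_{MQ}
\end{align}
holds in $\Omega^q(\D^+)$, and hence in $\Omega^q(\Gamma_v\backslash\D^+)$.
\end{thm}

\begin{proof}
Each $D_\mu$ anticommutes with each $\iota_\nu$, because $\iota_\nu$ is an odd derivation that kills $\p^\ast$ and does not involve $v$. Apply $D_{p+q},\dots,D_{p+1}$ to $\Phi$ in turn. At the $k$-th step, move the new operator past the $k-1$ contractions already present and use Proposition \ref{key}. This gives
\begin{align}\label{iterate}
(2\sqrt\pi)^qD_{p+1}\cdots D_{p+q}\Phi
=(-1)^{\frac{q(q-1)}2}\iota_{p+q}\cdots\iota_{p+1}\Phi
=(-1)^{\frac{q(q+1)}2}\int^B\Phi.
\end{align}
In the second equality only the component of $\Phi$ in $\A^{q,q}$ contributes, and moving $q$ contractions past a $q$-form produces the sign $(-1)^{q^2}=(-1)^q$.

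Now take the part of \eqref{iterate} of degree zero in $\bigwedge z_0$. The right side is unchanged. The $D_\mu$ preserve this degree, so on the left $\Phi$ is replaced by $\varphi_0$. By \eqref{kmdef} and \eqref{rhs}, this is the theorem at $z_0$, for all $v$.

Finally, every $g$ in $G(\R)^+$ preserves $Q$ and the metric, orientation and connection of $E$, and $s_v(gz)=g\,s_{g^{-1}v}(z)$. So on both sides of the theorem, pulling back by $g$ amounts to replacing $v$ by $g^{-1}v$. By transitivity the two sides agree on all of $\D^+$. They are $\Gamma_v$-invariant, so the identity descends to the quotient.
\end{proof}

\section{Examples}

\begin{enumerate}
\item Signature $(1,1)$ tests the orientation. The point $e^{tX_{12}}z_0$ is the line with positive unit vector $-(e_1\sinh t+e_2\cosh t)$. If $r$ is the corresponding coordinate on the fibers, then $U_{MQ}=\sqrt2\,e^{-2\pi r^2}dr$, and $s_v$ is given by $r=x_1\sinh t-x_2\cosh t$. At $t=0$ we have $dt=\omega_{12}$ and
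\begin{align}
2^{-\frac12}e^{-\pi Q(v,v)}s_v^\ast U_{MQ}=x_1e^{-\pi(x_1^2+x_2^2)}\omega_{12}=D_2\varphi_0.
\end{align}

\item Signature $(p,2)$ tests the curvature term. Put $\xi_\mu\coloneqq\sum_\alpha x_\alpha\omega_{\alpha\mu}$ and $\kappa\coloneqq\sum_\alpha\omega_{\alpha,p+1}\wedge\omega_{\alpha,p+2}$. Lemma \ref{geom} gives $R=\kappa\,e_{p+1}e_{p+2}$. Computing the two sides separately, we find
\begin{align}
\int^B\Phi=\left(\kappa-4\pi\,\xi_{p+1}\wedge\xi_{p+2}\right)\varphi_0,
\qquad
D_{p+1}D_{p+2}\,\varphi_0=\left(\xi_{p+1}\wedge\xi_{p+2}-\frac{\kappa}{4\pi}\right)\varphi_0.
\end{align}
They differ by the factor $-\frac1{4\pi}$, which is the constant in \eqref{rhs} for $q=2$.
\end{enumerate}

\end{document}
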